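\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Ren}{\mathrm{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Effective field theories beyond the Laplacian]{Noncommutative effective field theories for hypoelliptic operators and tempered propagators}
\author{Claude}
\date{Autonomous unpublished manuscript}

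\begin{abstract}
Hamilton, following Costello, proved that the noncommutative effective field theories built on a generalized Laplacian over a closed manifold correspond bijectively to local interactions. We determine how far this correspondence extends. It holds unchanged for all nonnegative self-adjoint Rockland operators on closed filtered manifolds, and there it can be made independent of the renormalization scheme. For a sub-Laplacian on a closed connected manifold, it holds if and only if the underlying vector fields are equiregular. Once interactions may have distributional coefficients, it holds for a real propagator on an arbitrary manifold if and only if every derivative of the propagator grows at most polynomially at the diagonal. A regularization of a real propagator admits local counterterms if and only if it satisfies these bounds uniformly.
\end{abstract}

\maketitle
\tableofcontents

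\section{Introduction}

In this paper we ask which propagators support the correspondence between effective field theories and local interactions. Costello established this correspondence in \cite{Cos}, and Hamilton carried it over to Kontsevich's noncommutative geometry in \cite[Theorem 4.35]{Ham}. Both start from the heat kernel of a generalized Laplacian. We extend the theorem to a large class of hypoelliptic operators. We then find necessary and sufficient conditions for it, first among sub-Laplacians and then, in an enlarged form, among all real propagators on all manifolds.

\subsection{Background}

\subsubsection{Effective field theories and local interactions}

An effective field theory consists of interactions $I[L]$, one for each length scale $L$, which are related by the renormalization group flow and become local as $L\to0$. In the noncommutative version the interactions are products of cyclic words in the fields, and the flow is a sum over stable ribbon graphs. The main theorem of \cite{Ham} says that on a closed manifold, once a renormalization scheme is chosen, the subtraction of counterterms is a bijection from local interactions to such theories.

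The analytic input is Costello's asymptotic expansion of Feynman amplitudes, whose proof uses the Gaussian shape of the heat kernel. There are versions of the commutative theorem for noncompact manifolds \cite[Ch.~2]{Cos} and for certain manifolds with boundary \cite{Alb,Rab}, and noncommutative gauge theories are treated in \cite{HamBV}. In these works the regularization still comes from an operator of Laplace type.

\subsubsection{Hypoelliptic operators}

Our first two results keep the definitions of locality, counterterms and effective field theory used in \cite{Ham}.
\begin{itemize}
\item Theorem \ref{thm_main1} proves the correspondence for every kernel of \emph{heat type} on a closed filtered manifold. This includes the case treated in \cite{Ham}. It also includes all nonnegative self-adjoint Rockland operators, and hence such elliptic operators of any order, and the sub-Laplacians of contact and Engel manifolds. Moreover, every theory has an expansion in powers of $L$ and $\log L$, and its constant term gives a bijection that involves no choice of scheme.
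\item One would like the same statement for every sum of squares of vector fields satisfying H\"ormander's condition. This is false. By Theorem \ref{thm_subLap}, on a closed connected manifold the correspondence holds \emph{exactly} in the equiregular case. In every other case the cubic scalar interaction has no quantization, even at one loop.
\end{itemize}

\subsubsection{Arbitrary propagators and regularizations}

The failure just described comes from divergences whose coefficients are not smooth. We therefore admit all interactions that are supported on the diagonal, and express the locality of a theory through supports alone. The question then makes sense for any kernel $G$ that is smooth off the diagonal, on any manifold, compact or not. Call $G$ \emph{tempered} if each of its derivatives is locally bounded by a negative power of the distance to the diagonal.
\begin{itemize}
\item By Theorem \ref{thm_main2}, the correspondence holds for $G$ if and only if $G$ is tempered.
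\item By Theorem \ref{thm_main3}, a sequence of smooth kernels approximating $G$ admits counterterms for all local interactions if and only if it is uniformly tempered. All such sequences produce the same set of theories.
\end{itemize}
No operator, scaling law or asymptotic expansion is assumed here. All sub-Laplacians are covered, as are the kernels of pseudodifferential operators. On the other hand, the sharp energy cutoff fails on every closed Riemannian manifold. The two ``only if'' statements use positivity and are proved for real kernels. The ``if'' statements also hold for complex ones.

\subsubsection{Sources of the methods}

The decomposition of an amplitude into sectors is due to Hepp \cite{Hep}. Dang and Zhang \cite{DZ} combined it with minimal spanning trees and blow-ups on Riemannian manifolds, and Proposition \ref{prop_sector} adapts their method to anisotropic, non-Gaussian kernels. Lemma \ref{lem_composition} is a known fact of filtered geometry, cf.\ \cite{RS,vEY}. The heat kernel expansion for Rockland operators is due to Dave and Haller \cite{DH}.

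The closest predecessor of Section \ref{sec_tempered} is the work of Dang \cite{Dan}. He showed that the Green function of a Laplacian is tempered, and used this to extend its Feynman amplitudes across the diagonals. Borcherds \cite{Bor} classified renormalizations for general propagators in a different axiomatic framework. Hairer \cite{Hai} proved that BPHZ renormalization is continuous in translation invariant kernels of a given scaling degree. Our estimates follow the flow equation method of Polchinski \cite{Pol}, used on manifolds in \cite{KM}, and we index theories by parametrices as in \cite[Ch.~2]{Cos}. What we add is the classification of effective field theories, and the construction of counterterms, under temperedness alone, together with the converse statements.

\subsection{Layout of the paper}

Section \ref{sec_flow} collects the algebra that we need from \cite{Ham}. Section \ref{sec_free} introduces kernels of heat type. Section \ref{sec_filtered} proves the correspondence for them and settles the case of sub-Laplacians. Section \ref{sec_tempered}, whose two theorems depend only on Section \ref{sec_flow}, treats arbitrary propagators. An elementary integral is expanded in the appendix.

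\subsection{Notation and conventions}

The ground field $\gf$ is $\R$ or $\mathbb{C}$. Throughout, $M$ is a smooth manifold of dimension $d\geq1$ without boundary, and $E$ is a $\mathbb{Z}$-graded vector bundle of finite rank over $M$. Permutations act with Koszul signs. A \emph{test section} on $M^l$ is a compactly supported smooth section of $E^{\boxtimes l}$, and a \emph{distribution} is a continuous functional on test sections. Limits and expansions of distributions are understood after evaluation on a test section. By the Banach--Steinhaus theorem they then hold in the strong topology too. We write $\|\cdot\|_N$ for a $C^N$-norm and $\Delta$ for the small diagonal of $M^l$. A closed subset of $M^l$ is \emph{proper} if its projections to the factors are proper maps.

\section{The renormalization group flow}\label{sec_flow}

In this section we recall the space of interactions and its flow. We then isolate the formal step that is common to all of our bijections.

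\subsection{Interactions}

The \emph{loop number} of a quadruple $(i,j,k,l)$ of nonnegative integers is $\ell:=2i+j+k-1$, and its \emph{weight} is $2\ell+l-2$. A \emph{type} is a quadruple of positive weight with either $1\leq k\leq l$ or $k=l=0<j$. A partition $\mathbf{r}$ of $l$ into $k$ parts determines a permutation $C_{\mathbf{r}}$ of $\{1,\ldots,l\}$ with consecutive cycles of these lengths.

\begin{defi}
A \emph{component} of type $(i,j,k,l)$ assigns to each such partition $\mathbf{r}$ a properly supported distribution of degree zero on $M^l$, invariant under the centralizer of $C_{\mathbf{r}}$. An \emph{interaction} $I=\sum\gamma^i\nu^jI_{ijkl}$ consists of one component of each type. If $M$ is not compact, the types with $l=0$ are omitted.

A distribution is \emph{diagonal} if it is supported on $\Delta$. It is \emph{local} if it is a locally finite sum of distributions
\[ s_1,\ldots,s_l\longmapsto\int_M D_1s_1\cdots D_ls_l\,\dd\varrho, \]
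where the $D_a$ are scalar-valued differential operators and $\dd\varrho$ is a smooth density. Constants ($l=0$) count as local and diagonal. We apply the same words to components and interactions.
\end{defi}

For closed $M$ these are the interactions of \cite[Definition 3.15]{Ham}, with coinvariants and invariants identified by averaging.

\subsection{The flow}

A \emph{propagator} is a smooth, symmetric, properly supported section $P$ of $E\boxtimes E$ of degree zero. The flow is the sum over connected stable ribbon graphs
\[ W(I,P):=\sum_\Gamma\frac{\gamma^{g(\Gamma)}\nu^{b(\Gamma)}}{|\Aut(\Gamma)|}\,w_\Gamma(I,P). \]
We refer to \cite[\S3]{Ham} for the full definition, and recall what we use.

Each vertex $v$ has a type, which lists its genus $g(v)$, its boundary number $b(v)$, the number of cycles into which its half-edges are divided, and its valency. The type of $\Gamma$ is that of the vertex left when all edges are contracted. The cycles of this vertex record how the legs lie on the boundary circles of the surface associated to $\Gamma$. To form $w_\Gamma(I,P)$, we place at each vertex the component of $I$ of the same type, summed over all ways of matching the cycles, and we contract with $P$ along each edge. There are finitely many graphs of each type, and
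\begin{equation}\label{eqn_loops}
\ell(\Gamma)=\mathbf{b}_1(\Gamma)+\sum_v\ell(v),\qquad b(v)\leq b(\Gamma),
\end{equation}
where $\mathbf{b}_1$ is the first Betti number. By \cite[Theorem 3.30]{Ham},
\begin{equation}\label{eqn_group}
W(I,0)=I,\qquad W(I,P+P')=W(W(I,P),P').
\end{equation}

When $M$ is not compact, every graph has a leg, so a test section confines all variables to a compact set. Hence $W$ is still defined, and the combinatorial proof of \eqref{eqn_group} still applies. By the Banach--Steinhaus theorem, $W$ is sequentially continuous in $(I,P)$, provided that the supports stay inside fixed proper sets.

It follows from \eqref{eqn_loops} that the weight of a graph is the sum of the weights of its vertices. We number the types $n=1,2,\ldots$ in order of weight and, within each weight, in order of loop number. If $\Gamma$ has an edge, then each vertex has either smaller weight than $\Gamma$, or equal weight and smaller loop number. Therefore
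\begin{equation}\label{eqn_triangular}
W_n(I,P)=I_n+W^+_n(I_{<n},P),
\end{equation}
where $W_n^+$ is the sum over graphs of type $n$ with at least one edge, and $I_{<n}$ is obtained from $I$ by setting $I_n,I_{n+1},\ldots$ to zero.

By \eqref{eqn_loops} we may also discard all types of loop number greater than $p$. We then speak of objects of \emph{level $p$}. All of our constructions apply at each level without change.

\subsection{Triangular maps}

Suppose that we are given a set of scales $a$ and propagators $P(a,a')$. A \emph{solution} is a family of interactions satisfying $I[a']=W(I[a],P(a,a'))$. If two solutions agree in all types before $n$, then by \eqref{eqn_triangular} the difference $I_n[a]-I'_n[a]$ does not depend on $a$. We call it their \emph{discrepancy} in type $n$.

Let $\mathscr{L}_n$ be a vector space of components of type $n$. A map $J\mapsto J^{\Ren}$ from $\prod_n\mathscr{L}_n$ to solutions is \emph{triangular} if $0^{\Ren}=0$ and $J^{\Ren}_n-J_n$ depends only on $J_{<n}$.

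\begin{lemma}\label{lem_triangular}
Let $\mathscr{T}$ be a set of solutions whose discrepancies in type $n$ lie in $\mathscr{L}_n$, for all $n$. Then every triangular map $\prod_n\mathscr{L}_n\to\mathscr{T}$ is a bijection.
\end{lemma}

\begin{proof}
Let $I\in\mathscr{T}$, and suppose that $J_{<n}$ has been found so that $(J_{<n})^{\Ren}$ agrees with $I$ before type $n$. Then $J_n^{\Ren}=I_n$ holds if and only if $J_n=I_n-(J_{<n})^{\Ren}_n$. This is a discrepancy, so it lies in $\mathscr{L}_n$. By induction, $I$ has exactly one preimage.
\end{proof}

\section{Free theories on filtered manifolds}\label{sec_free}

In this section we describe the property of a heat kernel that will replace its Gaussian shape. Here and in Section \ref{sec_filtered}, the manifold $M$ is closed.

\subsection{Filtered manifolds}

A \emph{filtration} on $M$ is a chain of subbundles $0=T^0\subset T^1\subset\cdots$ of $TM$, eventually equal to $TM$, such that the bracket of sections of $T^i$ and $T^j$ is a section of $T^{i+j}$. The trivial filtration has $T^1=TM$. A local frame $X_1,\ldots,X_d$ is \emph{adapted}, with degrees $\omega_1\leq\cdots\leq\omega_d$, if $T^j$ is spanned by the $X_i$ with $\omega_i\leq j$. For $\zeta\in\R^d$ we put
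\[ \delta_\lambda\zeta:=(\lambda^{\omega_1}\zeta^1,\ldots,\lambda^{\omega_d}\zeta^d),\qquad\zeta\cdot X:=\sum_i\zeta^iX_i. \]
For small $\zeta$, let $\exp_x\zeta$ be the image of $x$ under the time one flow of $\zeta\cdot X$, and let $\log_x$ be the local inverse of $\exp_x$. We give both $\zeta^i$ and $X_i$ the degree $\omega_i$, and extend the degree additively to monomials and words.

\begin{lemma}\label{lem_composition}
Put $y_0:=x$ and $y_a:=\exp_{y_{a-1}}\zeta_a$ for $1\leq a\leq h$. Near $\zeta=0$, the $i$th coordinate of $\log_xy_h$ is a finite sum of terms $\zeta^\alpha\theta_\alpha(x,\zeta)$, where $\theta_\alpha$ is smooth and $\zeta^\alpha$ is a monomial in $\zeta_1,\ldots,\zeta_h$ of degree at least $\omega_i$.
\end{lemma}

\begin{proof}
Fix $x$ and let $f$ be the $i$th coordinate of $\log_x$. The Taylor series of $f(y_h)$ is
\[ \bigl(e^{\zeta_1\cdot X}\cdots e^{\zeta_h\cdot X}f\bigr)(x). \]
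For $h=1$ this equals $\zeta_1^i$. Hence every symmetrized word in the frame of degree less than $\omega_i$ annihilates $f$ at $x$. By the bracket condition, a word differs from its symmetrization by a $C^\infty$-linear combination of shorter words of no greater degree. By induction on length, every word of degree less than $\omega_i$ annihilates $f$ at $x$. So the series has no terms of degree less than $\omega_i$, whatever $x$ and $h$ may be. Now apply Taylor's formula with remainder of order $\omega_i$.
\end{proof}

\subsection{Kernels of heat type}

A \emph{symbol} over an open set $U\subset M$ is a smooth function $\kappa(\lambda,x,\xi)$ on $(0,1]\times U\times\R^d$, each derivative of which decreases rapidly in $\xi$, uniformly in $\lambda$ and locally uniformly in $x$. A symbol extends smoothly to $\lambda=0$.

\begin{defi}\label{def_heattype}
Let $r$ be a positive integer. A smooth family $K_t$, $t>0$, of smooth kernels on $M\times M$ is of \emph{heat type} and order $r$ if the following hold.
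\begin{enumerate}
\item All derivatives of $K_t(x,y)$ in $(t,x,y)$ are $O(t^\infty)$ as $t\to0$, locally uniformly off the diagonal.
\item Each point of $M$ has a neighborhood $U$ with an adapted frame, an integer $m$ and a matrix $\kappa$ of symbols such that, in a local trivialization,
\begin{equation}\label{eqn_heattype}
K_{\lambda^r}(x,\exp_x\zeta)=\lambda^{-m}\kappa(\lambda,x,\delta_{1/\lambda}\zeta)
\end{equation}
for $0<\lambda\leq1$, $x\in U$ and $\zeta$ in a fixed neighborhood of zero.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem_heattype}
If $c(x,\zeta)$ is smooth with compact support, then multiplication by $c(x,\delta_\lambda\xi)$ preserves symbols. It follows that applying a differential operator on $M\times M$ preserves heat type, with the same frames and a larger $m$.

Also, it is enough to verify \eqref{eqn_heattype}, for each $N$, up to an error whose derivatives of order at most $N$ are $O(\lambda^N)$. Here $\kappa$ may depend on $N$, while $m$ and the neighborhoods may not. Indeed, let $\chi$ be a cutoff function equal to one near $\zeta=0$, and consider
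\[ \lambda^m\chi(\delta_\lambda\xi)\,K_{\lambda^r}(x,\exp_x\delta_\lambda\xi). \]
On its support we have $|\xi|=O(\lambda^{-\omega_d})$. Hence each of its symbol seminorms is seen to be finite by taking $N$ large.
\end{rem}

\begin{example}\label{exm_laplacian}
The heat kernel of a generalized Laplacian is of heat type for the trivial filtration, with $r=2$. By \cite[Theorem 2.30]{BGV}, up to errors of the above kind it equals $t^{-d/2}e^{-\operatorname{dist}(x,y)^2/4t}$ times a polynomial in $t$ with smooth coefficients supported near the diagonal. For any frame we may write $\operatorname{dist}(x,\exp_x\zeta)^2=\sum g_{ij}(x,\zeta)\zeta^i\zeta^j$ with $g$ smooth and positive definite, so the Gaussian gives a symbol.
\end{example}

\begin{example}\label{exm_rockland}
A differential operator $H$ has \emph{Heisenberg order} $r$ if locally it is a combination, with smooth matrix coefficients, of words of degree at most $r$ in an adapted frame. Its terms of degree $r$ at $x$ define an invariant operator on the nilpotent group with Lie algebra $\bigoplus_jT^j_x/T_x^{j-1}$. One calls $H$ a \emph{Rockland operator} if, for every $x$, this operator is injective on the smooth vectors of each nontrivial irreducible unitary representation. For the trivial filtration this is ellipticity.

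Let $H$ be a Rockland operator of even Heisenberg order $r>0$ that is formally self-adjoint and nonnegative for some Hermitian metric and volume density. Put $Q:=\sum_i\omega_i$ and extend the heat kernel $K_t$ by zero to $t\leq0$. Dave and Haller show in \cite[\S4]{DH}, in proving their Theorem 1, that:
\begin{itemize}
\item $K_t(x,y)$ is smooth away from $\{x=y,\ t=0\}$;
\item in exponential coordinates there are functions $k_j(x,\zeta,t)$, $j\geq0$, which are smooth for $(\zeta,t)\neq0$, vanish for $t<0$ and satisfy
\[ k_j(x,\delta_\lambda\zeta,\lambda^rt)=\lambda^{j-Q}k_j(x,\zeta,t),\qquad\lambda>0, \]
such that $K_t(x,\exp_x\zeta)-\sum_{j<j_0}k_j$ is of class $C^N$ once $j_0$ is large in terms of $N$.
\end{itemize}
Their coordinates come from any splitting of the filtration and any connection preserving it. Near a given point we take those for which an adapted frame is homogeneous and parallel.

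The first statement gives condition (1) of Definition \ref{def_heattype}. Since $k_j$ is homogeneous and vanishes to infinite order along $\{t=0,\ \zeta\neq0\}$, the function $k_j(x,\xi,1)$ is a symbol. A remainder of class $C^{2N}$ that vanishes for $t<0$ has all derivatives of order at most $N$ bounded by $O(t^N)$. By Remark \ref{rem_heattype}, the heat kernel of $H$ is of heat type and order $r$.
\end{example}

Given a family $K_t$ of propagators that is of heat type, we put
\begin{equation}\label{eqn_propagator}
P(\eps,L):=\int_\eps^LK_t\,\dd t.
\end{equation}
The propagators of \cite[Example 2.11]{Ham} are obtained by applying a differential operator to a heat kernel and integrating in $t$. By Remark \ref{rem_heattype} they are of the form \eqref{eqn_propagator}. This remains so if the generalized Laplacian in the definition of a free theory is replaced by an operator as in Example \ref{exm_rockland}.

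\section{Effective field theories on filtered manifolds}\label{sec_filtered}

In this section we expand the Feynman amplitudes of the propagators \eqref{eqn_propagator} and deduce the correspondence. We then determine the sub-Laplacians for which it holds. We use the following notion from \cite[Definition 4.14]{Ham}.

\begin{defi}\label{def_theory}
A \emph{noncommutative effective field theory} is a family of interactions $I[L]$, $L>0$, that satisfies $I[L']=W(I[L],P(L,L'))$ and is asymptotically local. The latter means that for each $n$ there are local components $\Phi_a$, smooth functions $f_a$ and a nondecreasing sequence $d_R\to\infty$ such that, for all $R$,
\[ I_n[L]-\sum_{a=1}^Rf_a(L)\Phi_a=o(L^{d_R})\qquad\text{as }L\to0. \]
\end{defi}

The discrepancy of two such theories lies in the closure of a finite-dimensional space of local components. It is therefore local.

\subsection{Asymptotic expansions}

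Let $K_t$ be a family of propagators of heat type and order $r$. Let $\Gamma$ be a connected graph with edges numbered $1,\ldots,h$, where $h\geq1$, and with a local distribution at each vertex. Denote by $w(\lambda_1,\ldots,\lambda_h)$ the amplitude obtained by placing $r\lambda_e^rK_{\lambda_e^r}$ on the edge $e$. We parameterize the sector $0<\lambda_1\leq\cdots\leq\lambda_h\leq1$ by
\[ \lambda_e=u_eu_{e+1}\cdots u_h,\qquad u\in(0,1]^h. \]

\begin{prop}\label{prop_sector}
There is an integer $m\geq0$ such that
\[ f_\phi(u):=(u_1\cdots u_h)^m\,w(\lambda_1,\ldots,\lambda_h)(\phi) \]
defines a continuous linear map $\phi\mapsto f_\phi$ from test sections to $C^\infty([0,1]^h)$. For every $j\geq0$ and every continuous linear functional $c$ on $C^\infty([0,1]^{h-1})$, the distribution
\[ \phi\longmapsto c\bigl(\partial_{u_h}^jf_\phi|_{u_h=0}\bigr) \]
is local.
\end{prop}

\begin{proof}
Let $V$ be the set of vertices, and write $e^-$ and $e^+$ for the ends of an edge $e$. Up to a monomial in the $\lambda_e$, the amplitude is a finite sum of integrals
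\[ \int_{M^V}\prod_eK^e_{\lambda_e^r}(x_{e^-},x_{e^+})\,\psi(x)\,\dd x. \]
The function $\psi$ is obtained from $\phi$ by applying a differential operator and placing each leg at the position of its vertex. Each $K^e_t=(D\otimes D')K_t$ is a scalar kernel of heat type. Since $K_t$ is symmetric, we may orient the edges as we please.

Using a partition of unity, we insert a function $\rho$ supported in a small neighborhood of a point $z\in M^V$. At each of the distinct points $z_v$ we fix a frame as in Definition \ref{def_heattype}. Call an edge \emph{short} if $z_{e^-}=z_{e^+}$, and \emph{long} otherwise. Near $\supp\rho$, the kernel on a long edge is smooth up to $\lambda_e=0$ and vanishes there to infinite order.

Run through the short edges in increasing order, keeping each one that does not close a cycle. This produces a forest $\mathcal{F}$ on $V$, in which the ends of any short edge $e$ are joined by a path of edges $e'\leq e$. Choose a root in each tree and orient $\mathcal{F}$ away from the roots. As coordinates near $z$ we take the positions $y$ of the roots and the vectors
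\[ \zeta_e:=\log_{x_{e^-}}x_{e^+},\qquad e\in\mathcal{F}. \]
Now substitute $\zeta_e=\delta_{\lambda_e}\xi_e$. The Jacobian of this substitution is a monomial in $u$.

Call a function of $(u,y,\xi)$ \emph{slowly increasing} if, on the set where $u\in[0,1]^h$ and $(y,\zeta)\in\supp\rho$, it is smooth and each derivative is bounded by a polynomial in $\xi$. Every smooth function of $(u,y,\zeta)$ is slowly increasing. This accounts for $\rho$, $\psi$, the density and the long edges. A short edge contributes a power of $\lambda_e$ times
\begin{equation}\label{eqn_shortedge}
\kappa_e(\lambda_e,x_{e^-},\eta_e),\qquad\eta_e:=\delta_{1/\lambda_e}\log_{x_{e^-}}x_{e^+},
\end{equation}
where $\kappa_e$ is a symbol. Apply Lemma \ref{lem_composition} to the path in $\mathcal{F}$ from $e^-$ to $e^+$, replacing $\zeta_{e'}$ by $-\zeta_{e'}$ when $e'$ is crossed backwards. The $i$th coordinate of $\eta_e$ is then a sum of smooth functions of $(y,\zeta)$ multiplied by terms
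\[ \lambda_e^{-\omega_i}\zeta^\alpha=\xi^\alpha\,\lambda_e^{\deg\alpha-\omega_i}\prod_{e'\leq e}(\lambda_{e'}/\lambda_e)^{\deg\alpha_{e'}},\qquad\deg\alpha\geq\omega_i. \]
These terms are polynomials in $(u,\xi)$. So $\eta_e$ is slowly increasing, and hence so is \eqref{eqn_shortedge}. For $e\in\mathcal{F}$ we have $\eta_e=\xi_e$, so the product of the factors \eqref{eqn_shortedge} over $\mathcal{F}$ decreases rapidly in all the variables $\xi$, together with its derivatives.

The integrand is therefore a Laurent monomial in $u$ times a function that is smooth for $u\in[0,1]^h$, compactly supported in $y$, and rapidly decreasing in $\xi$ with all its derivatives. Each of these bounds involves only finitely many derivatives of $\phi$. This proves the first assertion.

The variable $u_h$ divides every $\lambda_e$. So if there is a long edge, our integral vanishes to infinite order at $u_h=0$. Otherwise $\mathcal{F}$ has a single root $y$, and at $u_h=0$ every vertex sits at $y$. After differentiating and integrating over $\xi$, the contribution to $\partial^j_{u_h}f_\phi|_{u_h=0}$ takes the form
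\[ \sum_{|\beta|\leq j}\int b_\beta(u_1,\ldots,u_{h-1},y)\,(\partial^\beta\psi)(y,\ldots,y)\,\dd y, \]
with $b_\beta$ smooth and compactly supported in $y$. Applying $c$ leaves a local distribution.
\end{proof}

We call a distribution-valued function $\Psi$ on $(0,1]$ \emph{classical} if, for some $m$, it has an asymptotic expansion as $L\to0$
\begin{equation}\label{eqn_classical}
\Psi(L)\sim\sum_{a\geq-m}\ \sum_{b=0}^mL^{a/r}(\log L)^b\,\Phi_{ab}
\end{equation}
with local coefficients. The coefficients are unique, and we call $\Phi_{00}$ the \emph{constant term}.

\begin{cor}\label{cor_expansion}
For each $L\in(0,1]$, the amplitude of $\Gamma$ with $P(\eps,L)$ on every edge has an asymptotic expansion as $\eps\to0$
\[ \sum_{a\geq-m}\ \sum_{b=0}^h\eps^{a/r}(\log\eps)^b\,\Psi_{ab}(L), \]
in which every $\Psi_{ab}$ is classical.
\end{cor}

\begin{proof}
Put $\Lambda:=L^{1/r}$ and $\tau:=(\eps/L)^{1/r}$. The amplitude is the integral of $w\prod_e\dd\lambda_e/\lambda_e$ over $[\tau\Lambda,\Lambda]^h$. It is therefore a sum, over the numberings of the edges, of the integrals
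\[ \Lambda^{-m}\int_{u\in[0,1]^h,\ u_1\cdots u_h\geq\tau}(u_1\cdots u_h)^{-m}f_\phi(u_1,\ldots,u_{h-1},\Lambda u_h)\prod_e\frac{\dd u_e}{u_e}. \]
By Lemma \ref{lem_cube}, such an integral has an expansion in which the coefficient of $\tau^a(\log\tau)^b$ is
\[ \Lambda^{-m}\,c_{ab}\bigl(u\mapsto f_\phi(u_1,\ldots,u_{h-1},\Lambda u_h)\bigr). \]
This is classical, by Taylor's theorem in $\Lambda$ and Proposition \ref{prop_sector}. Substituting for $\tau$ only introduces further powers of $\Lambda$ and $\log L$.
\end{proof}

\subsection{The first main theorem: kernels of heat type}

A \emph{renormalization scheme} is a complement, in $C^\infty(0,1)$, to the subspace of functions that have a limit at zero. Its elements are called \emph{purely singular}.

\begin{theorem}\label{thm_main1}
Let $M$ be a closed filtered manifold, and let $P(\eps,L)$ be defined by a family of propagators of heat type.
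\begin{enumerate}
\item Fix a renormalization scheme. Every local interaction $J$ has unique counterterms $J^{\CT}(\eps)$, each component of which is a finite sum of local components with purely singular coefficients, such that
\[ J^{\Ren}[L]:=\lim_{\eps\to0}W\bigl(J-J^{\CT}(\eps),P(\eps,L)\bigr) \]
exists for all $L>0$.
\item The map $J\mapsto J^{\Ren}$ is a bijection from local interactions to noncommutative effective field theories. The same holds at every level $p$.
\item Every component of every such theory is classical. Taking constant terms is a bijection from theories to local interactions, and it does not involve a renormalization scheme.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathscr{R}\subset C^\infty(0,1)$ be the algebra of functions that are $O(\eps^{-N})$ at zero for some $N$. The purely singular part of an element of $\mathscr{R}$ differs from it by a function with a limit, so it again lies in $\mathscr{R}$.

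Suppose that counterterms with coefficients in $\mathscr{R}$ have been found in all types before $n$. Put $B(\eps):=J_{<n}-J^{\CT}_{<n}(\eps)$ and
\[ v(\eps,L):=W_n^+\bigl(B(\eps),P(\eps,L)\bigr). \]
This is a finite sum of amplitudes with local vertices, multiplied by elements of $\mathscr{R}$. Expand each amplitude far enough using Corollary \ref{cor_expansion}, and split the resulting coefficients using the scheme. For each $L\leq1$ we obtain
\begin{equation}\label{eqn_split}
v(\eps,L)=\Psi_0(L)+\sum_{a=1}^Rg_a(\eps)\Psi_a(L)+o(1),
\end{equation}
where $\Psi_0,\ldots,\Psi_R$ are classical, and the $g_a\in\mathscr{R}$ are purely singular and linearly independent.

By \eqref{eqn_group} and \eqref{eqn_triangular}, for all $L,L'>0$,
\begin{equation}\label{eqn_changeL}
v(\eps,L')-v(\eps,L)=W_n^+\Bigl(W_{<n}\bigl(B(\eps),P(\eps,L)\bigr),P(L,L')\Bigr).
\end{equation}
The right-hand side converges as $\eps\to0$, by the inductive hypothesis. So for $L,L'\leq1$ the sum $\sum_{a\geq1}g_a(\eps)\bigl(\Psi_a(L')-\Psi_a(L)\bigr)$ converges. On each test section its real and imaginary parts are purely singular, so it vanishes. Hence $\Psi_a$ is independent of $L$ for $a\geq1$. It then equals its constant term, and so it is local.

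We put $J_n^{\CT}(\eps):=\sum_{a\geq1}g_a(\eps)\Psi_a$. By \eqref{eqn_split},
\begin{equation}\label{eqn_renormalized}
J_n^{\Ren}[L]=J_n+\Psi_0(L),\qquad L\leq1,
\end{equation}
and \eqref{eqn_changeL} gives convergence for the remaining $L$. Any other choice of $J_n^{\CT}$ would differ from ours by a term that is both convergent and purely singular, hence zero. This proves (1).

The family $J^{\Ren}[L]$ satisfies the renormalization group equation, by \eqref{eqn_group} and continuity. By \eqref{eqn_renormalized} it is classical, hence asymptotically local. Since $\Psi_0$ depends only on $J_{<n}$, the map $J\mapsto J^{\Ren}$ is triangular, and (2) follows from Lemma \ref{lem_triangular}.

In particular, every theory is classical. The constant term of $J^{\Ren}_n$ is $J_n$ plus a local component depending only on $J_{<n}$. So the composite of $J\mapsto J^{\Ren}$ with the constant term map is a bijection of the set of local interactions. This proves (3).
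\end{proof}

\begin{rem}
In \cite{Ham}, kernels and interactions may take values in the algebra $\mathcal{A}$ of functions or forms on a simplex. The proofs above are unchanged if the estimates of Definition \ref{def_heattype} hold in each seminorm of $\mathcal{A}$. For smooth families $H_0$ of generalized Laplacians they do, by \cite[\S2.7]{BGV}.

For forms, write $H=H_0+H_+$, where $H_+$ has coefficients of positive form degree. Put $B_0:=1$ and $(j+1)B_{j+1}:=-[H_0,B_j]-H_+B_j$. Then $B_j$ has order at most $j+c$ for a constant $c$, because $H_0$ has scalar principal symbol and the forms of positive degree are a nilpotent ideal. Hence the kernel of $t^jB_je^{-tH_0}$ is of heat type with $m=d+c-j$. Moreover
\[ (\partial_t+H)\sum_{j\leq N}t^jB_je^{-tH_0}=-(N+1)t^NB_{N+1}e^{-tH_0}. \]
By Duhamel's formula and Remark \ref{rem_heattype}, the kernel of $e^{-tH}$ is of heat type. Thus Theorem \ref{thm_main1} contains \cite[Theorems 4.9 and 4.35]{Ham}, families included.
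\end{rem}

\subsection{Sub-Laplacians}\label{sec_subLap}

Let $\mu$ be a smooth positive density on $M$, and let $Y_1,\ldots,Y_k$ be real vector fields. Denote by $T^j_x$ the span at $x$ of their brackets of length at most $j$. We assume H\"ormander's condition, that $T_x^s=T_xM$ for some $s$ and all $x$. The vector fields are \emph{equiregular} if each $\dim T^j_x$ is independent of $x$. We take $E$ to be the trivial line bundle, and define $P(\eps,L)$ by \eqref{eqn_propagator} using the heat kernel $K_t$ of the sub-Laplacian $H:=\sum_iY_i^*Y_i$.

Let $\Lambda_j(x)$ be the sum of $|\mu(Z_1,\ldots,Z_d)(x)|$ over all $d$-tuples of brackets of length at most $s$ whose lengths add up to $j$. Nagel, Stein and Wainger \cite[Theorem 1]{NSW} showed that the ball of radius $\sqrt{t}$ about $x$ for the control distance has volume comparable to $\sum_jt^{j/2}\Lambda_j(x)$. Jerison and S\'anchez-Calle \cite{JSC} showed that $K_t(x,x)$ is comparable to the inverse of this volume; see also \cite[\S A.8.3]{CHT}. Thus
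\begin{equation}\label{eqn_ondiagonal}
K_t(x,x)\asymp\Bigl(\sum_jt^{j/2}\Lambda_j(x)\Bigr)^{-1},\qquad\text{uniformly for }x\in M,\ 0<t\leq1.
\end{equation}

\begin{theorem}\label{thm_subLap}
For a sub-Laplacian on a closed connected manifold, the following are equivalent.
\begin{enumerate}
\item The vector fields are equiregular.
\item Conclusions (1) and (2) of Theorem \ref{thm_main1} hold.
\item There is a level one noncommutative effective field theory whose cubic term $I_{0013}$ is $\int_Ms_1s_2s_3\,\dd\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then the $T^j$ form a filtration, for which $H$ has Heisenberg order two. A smooth vector that is annihilated by the leading part of $H$ in a unitary representation is annihilated by each $Y_i(x)$. These elements generate the Lie algebra, so the vector is invariant. Hence $H$ is a Rockland operator, and (2) follows from Example \ref{exm_rockland} and Theorem \ref{thm_main1}. Since $(0,0,1,3)$ is the first type, we have $J^{\Ren}_{0013}=J_{0013}$, so (2) implies (3).

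Now assume that (3) holds and (1) fails. The function
\[ Q(x):=\min\{j:\Lambda_j(x)\neq0\}=\sum_{j\geq0}\bigl(d-\dim T_x^j\bigr) \]
is a sum of upper semicontinuous integer-valued functions. If it were constant, each summand would be locally constant and (1) would hold. So if $q$ is the minimum of $Q$, the open set $U:=\{\Lambda_q>0\}=\{Q=q\}$ is neither empty nor all of $M$. Since $M$ is connected, $U$ has a boundary point. Therefore $1/\Lambda_q$ is unbounded on $U$. In dimension one H\"ormander's condition forces $T^1=TM$, so here $q\geq d\geq2$.

The only graph of type $(0,1,1,1)$ with an edge is a trivalent vertex with a loop. Hence there is a constant $c\neq0$ such that
\[ I_{0111}[1]-I_{0111}[L]=c\,\tau_L\,\dd\mu,\qquad\tau_L(x):=\int_L^1K_t(x,x)\,\dd t. \]
A local distribution in one variable is a smooth density. So asymptotic locality provides a finite-dimensional subspace $V\subset C^\infty(M,\gf)$ and functions $v_L\in V$ such that $\tau_L-v_L$ converges as a distribution when $L\to0$.

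Put $N_L:=\int_L^1t^{-q/2}\dd t$, which tends to infinity as $L\to0$. By \eqref{eqn_ondiagonal} there are constants $c_1,c_2>0$ with
\[ \frac{c_1t^{-q/2}}{\Lambda_q(x)+\sqrt{t}}\leq K_t(x,x)\leq\frac{c_2t^{-q/2}}{\Lambda_q(x)},\qquad x\in U,\ 0<t\leq1. \]
By the upper bound, $\tau_L/N_L$ converges as a distribution on $U$ along some sequence $L\to0$. Call the limit $\tau$. The probability measures $t^{-q/2}\dd t/N_L$ on $[L,1]$ concentrate at zero, so the lower bound gives $\tau\geq c_1/\Lambda_q$. But $\tau$ is also the limit of $v_L/N_L$ on $U$, and finite-dimensional subspaces are closed. So $\tau$ is the restriction of an element of $V$, and is bounded. This is a contradiction.
\end{proof}

\section{Tempered propagators}\label{sec_tempered}

In this section $M$ is arbitrary, and we do not consider families. We enlarge both sides of the correspondence, and find the exact conditions under which it holds.

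\subsection{Generalized theories}

Fix a proper embedding of $M$ in a Euclidean space. We write $|x-y|$ for the Euclidean distance, and $\diam$ for the largest distance between two coordinates of a point of $M^l$. Let $\chi$ be a smooth function on $[0,\infty)$, equal to one on $[0,\frac12]$ and supported in $[0,1)$. Put
\[ \chi_\lambda(x,y):=\chi(|x-y|/\lambda). \]

\begin{defi}
A \emph{singular propagator} is a smooth symmetric section $G$ of $E\boxtimes E$ over $M^2\setminus\Delta$, of degree zero, that vanishes outside a proper set. It is \emph{tempered} if for every differential operator $D$ on $M^2$ and every compact $C\subset M^2$ there are $A$ and $N$ such that
\begin{equation}\label{eqn_tempered}
|DG(x,y)|\leq A|x-y|^{-N}\qquad\text{on }C\setminus\Delta.
\end{equation}

A \emph{regularization} of $G$ is a sequence of propagators $P^\eps$, indexed by a sequence $\eps\to0$ and supported in a fixed proper set, that converges to $G$ as distributions on $M^2\setminus\Delta$. It is \emph{uniformly tempered} if the $P^\eps$ satisfy \eqref{eqn_tempered} with $A$ and $N$ independent of $\eps$.
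\end{defi}

The condition on the support of $G$ is no restriction, since any kernel may be multiplied by $\chi_1$. A uniformly tempered regularization converges in $C^\infty(M^2\setminus\Delta)$, by the Arzel\`a--Ascoli theorem. Every tempered $G$ has such a regularization, namely $(1-\chi_\eps)G$.

\begin{example}
The kernel of a pseudodifferential operator becomes as differentiable as we like when multiplied by a high even power of $|x-y|$, so it satisfies \eqref{eqn_tempered}. This covers the Green functions of fractional Laplacians. The bounded kernel $\chi_1\cos\exp(|x-y|^{-2})$ is not tempered.
\end{example}

A \emph{parametrix} for $G$ is a singular propagator $F=G+S$, where $S$ is a propagator. The difference of two parametrices extends uniquely to a propagator, and there are parametrices supported in any neighborhood of $\Delta$.

\begin{defi}\label{def_generalized}
A \emph{generalized theory} for $G$ assigns an interaction $I[F]$ to each parametrix $F$, so that the following hold.
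\begin{enumerate}
\item $I[F']=W(I[F],F'-F)$ for all $F$ and $F'$.
\item For every $n$, every compact $C\subset M$ and every $\delta>0$, there is a neighborhood $O$ of the diagonal in $M^2$ with this property: if $F$ is supported in $O$, then each point of $\supp I_n[F]$ with a coordinate in $C$ has $\diam\leq\delta$.
\end{enumerate}
\end{defi}

By condition (2), the discrepancy of two generalized theories is diagonal. Corollary \ref{cor_scales} below compares this definition with one by length scales.

\subsection{Counterterms}

We first construct operators that subtract Taylor polynomials along the diagonal. Choose a locally finite cover of $M$ by relatively compact charts $U_a$ carrying homogeneous frames of $E$. Let $\rho_a$ be a subordinate partition of unity, and let $\theta_a\in C^\infty_c(U_a)$ equal one near $\supp\rho_a$. Given integers $q_a\geq0$ and a test section $\phi$ on $M^l$, let $\phi_a$ be the Taylor polynomial of $\phi(x_1,\cdot)$ of order $q_a$ at $(x_1,\ldots,x_1)$, computed in $U_a$. Put
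\[ T_0\phi:=\sum_a\rho_a(x_1)\theta_a(x_2)\cdots\theta_a(x_l)\,\phi_a. \]
The average $T$ of the conjugates of $T_0$ under the symmetric group will be called a \emph{Taylor operator}. For $l=0$ we let $T$ be the identity. If $u$ is a component, then $u\circ T$ is a diagonal component.

A family $u_\lambda$, $0<\lambda\leq1$, of components is \emph{moderate} if $u_\lambda$ is supported in $\{\diam\leq c\lambda\}$ for some $c\geq1$, and if for each compact $C\subset M^l$ there are a constant $A_C$ and an exponent $N_C$ with
\[ |u_\lambda(\phi)|\leq A_C\lambda^{-N_C}\|\phi\|_{N_C}\qquad\text{whenever }\supp\phi\subset C. \]

\begin{lemma}\label{lem_taylor}
Given $c$ and the exponents $N_C$, there is a Taylor operator $T$ such that every moderate family with these data satisfies
\[ |u_\lambda(\phi-T\phi)|\leq A'_C\,\lambda\,\|\phi\|_{N'_C}\qquad\text{whenever }\supp\phi\subset C. \]
The numbers $A'_C$ and $N'_C$ depend on the family only through $c$, its exponents and its constants.
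\end{lemma}

\begin{proof}
We may assume that $l\geq1$. Let $C_a$ be the compact set of points with $\diam\leq3c$ and with some coordinate in $\supp\rho_a$. Put $N_a:=N_{C_a}$ and $q_a:=2N_a$. Since the $C_a$ are symmetric, it suffices to treat $T_0$. We have $\phi-T_0\phi=\sum_a\psi_a$, where
\[ \psi_a:=\rho_a(x_1)\bigl(\phi-\theta_a(x_2)\cdots\theta_a(x_l)\phi_a\bigr). \]
Only finitely many $a$ occur for a given $C$, and the derivatives of $\psi_a$ of order at most $q_a$ vanish on $\Delta$.

The function $\eta_\lambda:=\prod_{i<j}\chi_{3c\lambda}(x_i,x_j)$ equals one near $\supp u_\lambda$ and is supported in $\{\diam\leq3c\lambda\}$. Its derivatives of order $k$ are locally $O(\lambda^{-k})$. So $\eta_\lambda\psi_a$ is supported in $C_a$, and Taylor's theorem bounds $\|\eta_\lambda\psi_a\|_{N_a}$ by $\lambda^{q_a+1-N_a}$ times a fixed norm of $\phi$. As $u_\lambda(\psi_a)=u_\lambda(\eta_\lambda\psi_a)$, the estimate follows.
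\end{proof}

\begin{prop}\label{prop_counterterms}
Let $P^\eps$ be a uniformly tempered regularization of $G$, and let $J$ be a diagonal interaction. There are Taylor operators $T_n$, depending only on $J_{<n}$ and the regularization, with the following property. Define diagonal interactions $B^\eps$ recursively by
\begin{equation}\label{eqn_bare}
B_n^\eps:=J_n-W_n^+(B^\eps_{<n},\chi_1P^\eps)\circ T_n.
\end{equation}
Then the limit
\[ J^{\Ren}[G+S]:=\lim_{\eps\to0}W(B^\eps,P^\eps+S) \]
exists for every propagator $S$, and $J^{\Ren}$ is a generalized theory. If $J$ is local, then so is every $B^\eps$.
\end{prop}

\begin{proof}
For $0<\lambda\leq1$ put $I^\eps[\lambda]:=W(B^\eps,\chi_\lambda P^\eps)$. We choose $T_n$ by induction on $n$, so that:
\begin{enumerate}
\item[(a)] on each compact set, the order of $B^\eps_n$ is bounded independently of $\eps$;
\item[(b)] $I_n^\eps[\lambda]$ is moderate, with all data independent of $\eps$;
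\item[(c)] $I_n^\eps[\lambda]$ converges as $\eps\to0$, for each $\lambda$.
\end{enumerate}
Assume these statements for the earlier types, and put
\[ v^\eps_\lambda:=W_n^+(B_{<n}^\eps,\chi_\lambda P^\eps),\qquad u_\lambda^\eps:=\partial_\lambda v_\lambda^\eps. \]
The vertices are diagonal and each edge has length at most $\lambda$. So both families are supported in $\{\diam\leq c\lambda\}$, where $c$ bounds the number of edges in a graph of type $n$.

For fixed $\eps$, the derivatives of $\chi_\lambda P^\eps$ of order $k$ are locally $O(\lambda^{-k})$. Together with (a), this shows that $v_\lambda^\eps$ is moderate with \emph{exponents} independent of $\eps$. Its constants may depend on $\eps$.

The derivative has a better bound. By \eqref{eqn_group} and \eqref{eqn_triangular},
\[ v^\eps_{\lambda'}-v^\eps_\lambda=W_n^+\bigl(I^\eps_{<n}[\lambda],(\chi_{\lambda'}-\chi_\lambda)P^\eps\bigr). \]
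Differentiating at $\lambda'=\lambda$ gives the flow equation
\begin{equation}\label{eqn_polchinski}
u_\lambda^\eps=W_n^{1}\bigl(I^\eps_{<n}[\lambda],(\partial_\lambda\chi_\lambda)P^\eps\bigr),
\end{equation}
where $W_n^1$ is the sum over graphs with exactly one edge. The kernel $(\partial_\lambda\chi_\lambda)P^\eps$ is supported in $\{\lambda/2\leq|x-y|\leq\lambda\}$. By uniform temperedness, each of its derivatives is locally bounded by a power of $1/\lambda$, uniformly in $\eps$. It also converges smoothly as $\eps\to0$. So by (b) and (c), the family $u^\eps_\lambda$ is moderate with \emph{all} data independent of $\eps$, and it converges for each $\lambda$.

Let $T=T_n$ be given by Lemma \ref{lem_taylor}, for exponents that serve both $v^\eps_\lambda$ and $u^\eps_\lambda$. For each fixed $\eps$ we then have $v_\lambda^\eps\circ(1-T)\to0$ as $\lambda\to0$. Therefore
\begin{align*}
I_n^\eps[\lambda]&=J_n+v^\eps_\lambda\circ(1-T)-(v_1^\eps-v^\eps_\lambda)\circ T\\
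&=J_n+\int_0^\lambda u^\eps_{\lambda'}\circ(1-T)\,\dd\lambda'-\int_\lambda^1u^\eps_{\lambda'}\circ T\,\dd\lambda'.
\end{align*}
By Lemma \ref{lem_taylor}, the first integrand is bounded uniformly in $\eps$ and $\lambda'$. The second is bounded by a power of $1/\lambda$, uniformly in $\eps$. This gives (b), and dominated convergence gives (c). Statement (a) follows from \eqref{eqn_bare}, since the orders of $v_1^\eps$ and $T$ are locally bounded independently of $\eps$. The induction is complete.

Let $I[\lambda]$ be the limit in (c), and let $F=G+S$. By \eqref{eqn_group} and continuity,
\[ W(B^\eps,P^\eps+S)=W\bigl(I^\eps[\lambda],(1-\chi_\lambda)P^\eps+S\bigr)\longrightarrow W\bigl(I[\lambda],F-\chi_\lambda G\bigr) \]
for every $\lambda$. So $J^{\Ren}[F]$ exists and satisfies the renormalization group equation. If $F$ is supported in $\{|x-y|\leq\lambda\}$, the last expression shows that $J_n^{\Ren}[F]$ is supported in $\{\diam\leq c_n\lambda\}$, where $c_n$ depends only on $n$. Hence $J^{\Ren}$ is a generalized theory.

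Finally, suppose that $J$ and $B^\eps_{<n}$ are local. Then $v_1^\eps(\phi)$ is a sum of integrals, over the positions of the vertices, of smooth functions times derivatives of $\phi$. A derivative of $T_0\phi$ is a combination of derivatives of $\phi$ at $(x_1,\ldots,x_1)$, with smooth compactly supported coefficients. Integrating over all vertices except the one that carries the first leg shows that $v_1^\eps\circ T_0$ is local. The same holds for the conjugates of $T_0$, so $B_n^\eps$ is local.
\end{proof}

\subsection{A one-loop obstruction}

We now take $\gf=\R$, and show that the square of each derivative of the propagator appears in a one-loop amplitude. Let $U$ be a chart, possibly disconnected, with coordinates $x^1,\ldots,x^d$ and a homogeneous frame $e_a$ of $E$. Any two points of $M$ lie in such a chart. Let $C\subset U$ be compact, and let $\rho\in C_c^\infty(U)$ equal one on $C$.

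Fix $q\geq1$ and indices $a,b$ such that $e_a$ and $e_b$ have opposite degrees. These are the only indices for which the entry $P^{ab}$ of a propagator can be nonzero. Let $\pi\in\{0,1\}$ be their common parity, and put
\[ J_{ab}(s_1,s_2,s_3,s_4):=\sum_{|\alpha|<q}\int\rho\;\partial^\alpha s_1^a\;\partial^\alpha s_2^a\;\partial_1^{q+\pi}s_3^b\;\partial_1^qs_4^b\;\dd x. \]
Let $J_*$ be the local component of type $(0,0,1,4)$ obtained by averaging $J_{ab}+J_{ba}$ over cyclic rotations. For a smooth function $f$ supported in $C$, define
\[ \phi_f^b(x,y):=f(x)f(y)(x^1-y^1)^{2q+\pi}\,e_b\boxtimes e_b, \]
and define $\phi^a_f$ in the same way. These test sections are even and graded symmetric.

\begin{lemma}\label{lem_bubble}
Let $I$ be an interaction with $I_{0013}=0$ and $I_{0014}=J_*$. Let $f$ and $g$ have disjoint supports in $C$. Suppose that no point in the support of a component of $I$ of weight at most four has one coordinate in $\supp f$ and another in $\supp g$. Then for every propagator $P$, the term of $W_{0024}(I,P)$ indexed by the partition $(2,2)$ takes on $\phi^b_f\boxtimes\phi_g^a$ the value
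\begin{equation}\label{eqn_bubble}
c\iint f(x)^2g(y)^2\sum_{|\alpha|,|\beta|<q}\bigl(\partial_x^\alpha\partial_y^\beta P^{ab}(x,y)\bigr)^2\,\dd x\,\dd y,
\end{equation}
where $c\neq0$ does not depend on $I$, $P$, $f$ or $g$.
\end{lemma}

\begin{proof}
Consider a graph that contributes. It has weight four. The types of weight one are $(0,0,1,3)$ and $(0,1,1,1)$. The first is excluded as a vertex by hypothesis, and the second by \eqref{eqn_loops}. So there are at most two vertices. By the hypothesis on supports, no vertex carries both a leg fed by $\phi_f^b$ and a leg fed by $\phi_g^a$. Hence there are two vertices of weight two, one for each test section. Each has valency at least three, so each has type $(0,0,1,4)$. They are joined by two edges, and the associated surface is an annulus.

The two legs at a vertex must lie on the same boundary circle, so they are adjacent at that vertex. Write the cyclic orders as $(h_1,h_2,\text{legs})$ and $(h_1',h_2',\text{legs})$. The edges $h_1h_2'$ and $h_2h_1'$ would put all four legs on one circle, so the edges are $h_1h_1'$ and $h_2h_2'$. Thus exactly one graph contributes. It has an automorphism exchanging the vertices. By the symmetry of the test sections, all eight ways of matching its legs with their arguments give the same value.

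It remains to compute the vertices. The section $\phi_f^b$ vanishes to order $2q+\pi$ on the diagonal. Every nontrivial rotation of $J_{ab}$ or $J_{ba}$ applies fewer than $2q+\pi$ derivatives to it, and so gives zero. The unrotated $J_{ba}$ also gives zero unless $a=b$. Hence the first vertex is a nonzero constant times
\[ s_1,s_2\longmapsto\sum_{|\alpha|<q}\int f^2\,\partial^\alpha s_1^a\,\partial^\alpha s_2^a\,\dd x. \]
The second is the same with $g$ and $b$ in place of $f$ and $a$. Contracting along the two edges gives \eqref{eqn_bubble}, since the Koszul sign does not depend on $\alpha$ and $\beta$.
\end{proof}

\subsection{The second main theorem: necessary and sufficient conditions}

\begin{theorem}\label{thm_main2}
Let $G$ be a singular propagator on any manifold. Each of the following statements implies the next, and if $\gf=\R$ then they are equivalent.
\begin{enumerate}
\item $G$ is tempered.
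\item There is a triangular bijection from diagonal interactions to generalized theories for $G$.
\item Every local component of type $(0,0,1,4)$ is the term $I_{0014}$ of a level one generalized theory with $I_{0013}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and apply Proposition \ref{prop_counterterms} to the regularization $(1-\chi_\eps)G$. The map $J\mapsto J^{\Ren}$ is triangular by \eqref{eqn_triangular} and \eqref{eqn_bare}, so it is a bijection by Lemma \ref{lem_triangular}. To deduce (3) from (2), apply the bijection to an interaction concentrated in type $(0,0,1,4)$.

Now assume (3) and $\gf=\R$, and let $I$ be a level one theory for $J_*$. Given $f$ and $g$ with disjoint supports in $C$, choose a parametrix $F$ supported so near the diagonal that it vanishes near $\supp f\times\supp g$ and that $I[F]$ satisfies the hypothesis of Lemma \ref{lem_bubble}. Since $I[G]=W(I[F],G-F)$, the integral \eqref{eqn_bubble} with $G$ in place of $P$ is the value of the \emph{fixed} distribution $I_{0024}[G]$ on $\phi^b_f\boxtimes\phi^a_g$. So there are $A$ and $N$, independent of $f$ and $g$, such that
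\begin{equation}\label{eqn_L2}
\iint f(x)^2g(y)^2\sum_{|\alpha|,|\beta|<q}\bigl(\partial_x^\alpha\partial_y^\beta G^{ab}\bigr)^2\,\dd x\,\dd y\leq A\|f\|_N^2\|g\|_N^2.
\end{equation}

Let $x_0\neq y_0$ range over a compact subset of the interior of $C$, and let $\delta$ be a small fixed multiple of $|x_0-y_0|$. Take $f$ and $g$ to be rescaled bump functions, equal to one on the coordinate balls of radius $\delta$ about $x_0$ and $y_0$, and supported in those of radius $2\delta$. The right-hand side of \eqref{eqn_L2} is then $O(\delta^{-4N})$. By the Sobolev inequality on the product of the two smaller balls, each derivative of $G^{ab}$ of order less than $q-d-1$ is bounded at $(x_0,y_0)$ by a constant times a fixed power of $1/\delta$. Since $q$, $a$, $b$, $U$ and $C$ were arbitrary, $G$ is tempered.
\end{proof}

We say that an interaction $J$ \emph{admits counterterms} for a regularization $P^\eps$ if there are diagonal interactions $B^\eps$ such that $W(B^\eps,P^\eps)$ converges, and such that $B^\eps$ agrees with $J$ up to and including the first type in which $J$ is nonzero. The last condition prevents us from subtracting $J$ itself.

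\begin{theorem}\label{thm_main3}
Let $P^\eps$ be a regularization of a singular propagator $G$.
\begin{enumerate}
\item If $P^\eps$ is uniformly tempered, then every diagonal interaction admits counterterms, which may be chosen local when the interaction is local. The resulting map $J\mapsto J^{\Ren}$ of Proposition \ref{prop_counterterms} is a bijection onto the set of generalized theories for $G$. This set does not depend on the regularization.
\item Conversely, if $\gf=\R$ and every local interaction admits counterterms, then $P^\eps$ is uniformly tempered.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop_counterterms} and Lemma \ref{lem_triangular}. For (2), take the interaction whose only nonzero component is $J_*$. Each $B^\eps$ is diagonal, with $B^\eps_{0013}=0$ and $B^\eps_{0014}=J_*$. So Lemma \ref{lem_bubble} applies to it for all $f$ and $g$ with disjoint supports in $C$. The convergent sequence $W_{0024}(B^\eps,P^\eps)$ is equicontinuous, by the Banach--Steinhaus theorem. Hence \eqref{eqn_L2} holds for every $P^\eps$, with $A$ and $N$ independent of $\eps$. We conclude with the Sobolev inequality as before.
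\end{proof}

\subsection{Length scales and energy scales}

For a cutoff by length scale, the correspondence can be stated without parametrices.

\begin{cor}\label{cor_scales}
Let $M$ be closed, let $K_t$ be a smooth family of propagators, and define $P(\eps,L)$ by \eqref{eqn_propagator}. Suppose that there is $\vartheta>0$, and for each differential operator $D$ on $M^2$ a number $N$, such that for all $j\geq0$,
\begin{equation}\label{eqn_decay}
|DK_t(x,y)|\leq A_{D,j}\,t^{-N}\bigl(1+t^{-\vartheta}|x-y|\bigr)^{-j},\qquad0<t\leq1.
\end{equation}
Then $J\mapsto\lim_{\eps\to0}W(B^\eps,P(\eps,L))$ is a bijection from diagonal interactions to those solutions $I[L]$ of the renormalization group equation whose components tend to zero off the diagonal as $L\to0$.
\end{cor}

\begin{proof}
Taking $j\geq N/\vartheta$ in \eqref{eqn_decay} shows that $P(\eps,1)$ is a uniformly tempered regularization of $G:=P(0,1)$. The bounds hold for all $\eps\in(0,1)$, so the proof of Proposition \ref{prop_counterterms} applies with this continuous parameter. The limit in question is $J^{\Ren}[P(0,L)]$.

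Let $\phi$ be a test section supported off the diagonal. Fix $\lambda$ so small that $J_n^{\Ren}[\chi_\lambda P(0,L)]$ vanishes on $\phi$ for all $L$. Consider the continuous polynomial $S\mapsto W_n(J^{\Ren}[G],S)(\phi)$ at the two propagators
\[ -P(L,1)\qquad\text{and}\qquad-P(L,1)-(1-\chi_\lambda)P(0,L). \]
Its values there are $J_n^{\Ren}[P(0,L)](\phi)$ and zero. By \eqref{eqn_decay}, in each $C^k$-norm these propagators grow at most like a power of $1/L$ and differ by $O(L^\infty)$. Hence $J_n^{\Ren}[P(0,L)](\phi)=O(L^\infty)$.

So we have a triangular map into the stated set of solutions. Discrepancies in that set are diagonal, and Lemma \ref{lem_triangular} applies.
\end{proof}

\begin{example}
Kernels of heat type satisfy \eqref{eqn_decay} with $\vartheta=1/r$. The theories of Definition \ref{def_theory} tend to zero off the diagonal, so they are among the solutions in Corollary \ref{cor_scales}.

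The heat kernel of \emph{every} sub-Laplacian satisfies \eqref{eqn_decay} with $\vartheta=\frac12$. Indeed, by \cite{JSC} its iterated derivatives along the $Y_i$ are bounded by a power of $1/t$ times $e^{-c\operatorname{dist}(x,y)^2/t}$, where $\operatorname{dist}$ is the control distance. This distance dominates a multiple of $|x-y|$, and the $Y_i$ generate all differential operators over $C^\infty(M)$. So the correspondence that fails in Theorem \ref{thm_subLap} is restored in this form.
\end{example}

\begin{example}
Let $H$ be the Laplace--Beltrami operator of a closed Riemannian manifold plus a positive constant. Let $\mu_1<\mu_2<\cdots$ be its eigenvalues, and let $\Pi_j$ be the kernels of its spectral projections. The sharp energy cutoffs $\sum_{j\leq h}\mu_j^{-1}\Pi_j$ form a regularization of its Green function.

Suppose that this regularization were uniformly tempered. Applying powers of $H$ to differences of consecutive terms would give $\Pi_j=O(\mu_j^{-\infty})$ in $C^\infty(M^2\setminus\Delta)$. The kernel of $\cos(t\sqrt{H})$ would then be smooth off the diagonal for all $t$, which contradicts the propagation of singularities. So by Theorem \ref{thm_main3}, some local interaction admits no counterterms for the sharp energy cutoff. By its proof, the failure occurs for a quartic interaction at one loop.
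\end{example}

\begin{rem}
Apart from Lemma \ref{lem_bubble} and the converse statements that rest on it, our arguments do not use the cyclic structure. So Theorems \ref{thm_main1} and \ref{thm_subLap}, the sufficiency statements of this section and Corollary \ref{cor_scales} also hold for commutative interactions, with stable graphs in place of stable ribbon graphs.

The large $N$ correspondence extends as well. Tensoring a kernel with the inverse of the trace pairing on $N$-by-$N$ matrices preserves both heat type and temperedness. The maps of \cite[Theorems 3.38 and 3.44]{Ham} commute with the flow for every propagator, preserve locality, and do not enlarge supports. Hence each theory classified above gives rise to commutative theories of matrix-valued fields at all ranks $N$.
\end{rem}

\appendix
\section{An integral over the cube}

In this appendix we prove the elementary expansion used in Corollary \ref{cor_expansion}.

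\begin{lemma}\label{lem_cube}
Let $h\geq1$ and $m\geq0$ be integers. There are continuous linear functionals $c_{ab}$ on $C^\infty([0,1]^h)$ such that for every $g$, as $\tau\to0$,
\[ \int_{u\in[0,1]^h,\ u_1\cdots u_h\geq\tau}(u_1\cdots u_h)^{-m}g(u)\prod_e\frac{\dd u_e}{u_e}\ \sim\ \sum_{a\geq-m}\ \sum_{b=0}^hc_{ab}(g)\,\tau^a(\log\tau)^b. \]
\end{lemma}

\begin{proof}
Fix $N\geq1$, and apply Taylor's formula with remainder of order $N+m$ in each variable. This writes $(u_1\cdots u_h)^{-m}g$ as a finite sum of terms
\[ \Bigl(\prod_{e\in S}u_e^{a_e}\Bigr)\,v^N\,\tilde g,\qquad v:=\prod_{e\notin S}u_e,\qquad-m\leq a_e<N. \]
Here $S\subset\{1,\ldots,h\}$, and $\tilde g$ is a function of the variables outside $S$ that depends linearly on $g$ and is bounded by a fixed norm of $g$.

For $0<\sigma\leq1$, integrate the monomial in the variables of $S$ against $\prod_{e\in S}\dd u_e/u_e$ over the region $\prod_{e\in S}u_e\geq\sigma$. By induction on $|S|$, the result $R(\sigma)$ is a linear combination of the functions $\sigma^a(\log\sigma)^b$ with $-m\leq a<N$ and $b\leq|S|$. Our term therefore contributes
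\[ \int_{v\geq\tau}R(\tau/v)\,v^N\tilde g\prod_{e\notin S}\frac{\dd u_e}{u_e}. \]

Extend $R$ to all $\sigma>0$ by the same formula. If we drop the restriction $v\geq\tau$, we get a combination of the functions $\tau^a(\log\tau)^b$ whose coefficients are absolutely convergent integrals, because $a<N$. These coefficients are continuous in $g$. Since $R(\sigma)=O(\sigma^{N-1/2})$ for $\sigma\geq1$, the region $v<\tau$ contributes $O(\tau^{N-1/2})$. This gives the expansion up to order $N$. Its coefficients do not depend on $N$, by the uniqueness of asymptotic expansions.
\end{proof}

\end{document}
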